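# A short proof of the existence of natural projectively equivariant quantizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansoul proved that differential operators between first-order natural vector bundles admit a natural, projectively equivariant quantization whenever the shift of density weights is non-resonant. We give a short, self-contained proof, under a weaker hypothesis. On flat space the quantization is a polynomial in the Capelli determinant. On a curved manifold it is the flat quantization evaluated at the centre of a projective normal chart. No Cartan connection, ambient manifold or curved Casimir operator is used.

## 1. The theorem

### 1.1 Setting

Fix the dimension $m\ge 2$. Scalars may be real or complex. Let $V_1,V_2$ be finite direct sums of irreducible representations of $GL(m,\mathbb R)$ of the form
$$
\mathbb S_d\otimes{\det}^{r}\otimes|\det|^{-\nu}. \tag{1}
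$$
Here $\mathbb S_d$ is the Schur module of a Young diagram $d_1\ge\dots\ge d_m=0$, $r$ is an integer, and the scalar $\nu$ is the density weight. The highest weight of (1) is $w=(d_i+r-\nu)_{i=1}^m$.

On an $m$-manifold $M$, each $V_i$ defines a bundle associated with the frame bundle. Let $\mathcal D^k$ be the space of differential operators of order at most $k$ from the first bundle to the second, with $\mathcal D^{-1}=0$. The principal symbol $\sigma_k$ identifies $\mathcal S^k=\mathcal D^k/\mathcal D^{k-1}$ with the sections of the bundle associated with
$$
W_k=\operatorname{Sym}^k\mathbb R^m\otimes V_1^*\otimes V_2 .
$$

A *quantization* is a linear map $Q:\bigoplus_k\mathcal S^k\to\bigcup_k\mathcal D^k$ that restricts to a right inverse of $\sigma_k$ for every $k$. It is automatically bijective, by induction on the order.

A *natural projectively equivariant quantization* assigns a quantization $Q_\nabla$ to every torsion-free connection $\nabla$ on every $m$-manifold, subject to two conditions.

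* For every local diffeomorphism $\phi$, one has $Q_{\phi^*\nabla}(\phi^*S)=\phi^*(Q_\nabla S)$.
* One has $Q_{\hat\nabla}=Q_\nabla$ whenever, for some one-form $\alpha$,
$$
\hat\nabla_XY=\nabla_XY+\alpha(X)Y+\alpha(Y)X. \tag{2}
$$

Let $\Lambda_k$ be the finite set of highest weights of the irreducible summands of $W_k$. For a highest weight $w$, put
$$
|w|=w_1+\dots+w_m,\qquad a_i(w)=w_i+|w|+m+1-i\quad(1\le i\le m).
$$
The differences $a_i-a_{i+1}=w_i-w_{i+1}+1$ are positive integers. We write $\varepsilon_1,\dots,\varepsilon_m$ for the standard basis of weights.

> **Theorem.** Assume:
>
> **(N)** There is no $w\in\bigcup_k\Lambda_k$ whose numbers $a_i(w)$ are integers with $a_i(w)>0>a_{i+1}(w)$ for some $i<m$.
>
> Then a natural projectively equivariant quantization exists.

### 1.2 The theorem contains Hansoul's

In [8], $V_1$ and $V_2$ have density weights $\lambda$ and $\mu$, so the summands of $W_k$ have density weight $\delta=\mu-\lambda$. The eigenvalue attached there to the highest weight $w$ equals $c(w)/(2m+2)$, where
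$$
c(w)=|w|^2+\sum_{i=1}^m w_i\bigl(w_i+2(m+1-i)\bigr).
$$
The shift $\delta$ is called *resonant* in degree $k$ if $c(w-q)=c(w)$ for some $w\in\Lambda_k$ and some nonzero integer vector $q=(q_1,\dots,q_{m-1},0)$ with $0\le q_i\le w_i-w_{i+1}$.

> **Corollary** (the main theorem of [8]). If $\delta$ is non-resonant in every degree, a natural projectively equivariant quantization exists.

*Proof.* Suppose (N) fails for $w$ and $i$, and put $j=a_i(w)$. Then
$$
1\le j\le a_i(w)-a_{i+1}(w)-1=w_i-w_{i+1},
$$
and expanding $c$ gives $c(w)-c(w-j\varepsilon_i)=2j\,(a_i(w)-j)=0$. So $\delta$ is resonant. ∎

### 1.3 Previous work, and what is new

The flat problem for densities originates with Lecomte and Ovsienko [11]. Lecomte [10] posed the curved problem, and Bordemann [2] solved it for densities. The principal proofs for general bundles are the following. Each has its own description of the excluded weights.

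* Hansoul [8] lifts symbols to the Thomas–Whitehead manifold, using branching rules and a Casimir operator built from the normal Cartan connection.
* Mathonet and Radoux [13] run the Casimir method of Duval, Lecomte and Ovsienko [6] on flat space. They then adapt it to the Cartan bundle and control the failure of equivariance of iterated invariant derivatives.
* Čap and Šilhan [3] combine the normal Cartan connection, iterated fundamental derivatives, and splitting operators obtained from curved Casimirs. Their method covers all AHS structures.

All three first build an invariant calculus on the curved manifold. The contribution of this note is a proof that needs no such calculus. It rests on two observations.

1. Every flat quantization extends to all curved manifolds by evaluation in a normal chart (Proposition 2). This step uses no representation theory and no hypothesis on weights. For densities, the implication from flat to curved existence was proved with Cartan connections in [12].
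2. Hansoul's hypothesis, and even (N), forces symbols of different degrees to have different central characters (Lemma 5). Hence no tensor product has to be decomposed explicitly, and no submodules have to be tracked.

The tools themselves are classical. Projective normal coordinates and their linear fractional transformation law go back to Veblen and Thomas [16]. We construct them from the projective parameter of Whitehead [17] and Berwald [1]. Splitting a filtration by central characters is a standard device; for its use in flat problems of this kind see Conley [5] and Kroeske [9]. Michel [14] characterizes when the flat quantization exists and is unique, and we claim no novelty for flat existence as such. The exterior-algebra treatment of Capelli's determinant [4] follows Umeda [15].

We prove what we need from these sources. Beyond basic differential geometry, the proof assumes only complete reducibility and highest weights for rational representations of $GL(m)$, as in [7].

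## 2. From flat space to curved manifolds

The group $GL(m+1,\mathbb R)$ acts locally on $\mathbb R^m=\{[x:1]\}\subset\mathbb{RP}^m$ by projective transformations. A *flat quantization* is a quantization $Q^0$ on $\mathbb R^m$ with two properties.

* **(F1)** On each $\mathcal S^k$, the coefficients of $Q^0(S)$ are obtained by applying linear differential operators to $S$. In particular, $Q^0$ is defined on every open subset.
* **(F2)** $Q^0(g_*S)=g_*Q^0(S)$ for every projective transformation $g$ between open subsets of $\mathbb R^m$.

**Lemma 1 (normal charts).** A torsion-free connection $\nabla$ determines, for each $x\in M$, a germ
$$
\kappa_x:(M,x)\to(T_xM,0),\qquad d_x\kappa_x=\mathrm{id}.
$$
The construction commutes with local diffeomorphisms, and $\kappa_x(z)$ is smooth in $(x,z)$ near the diagonal. Under the change (2),
$$
\hat\kappa_x=\frac{\kappa_x}{1-\alpha_x(\kappa_x)}. \tag{3}
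$$

*Proof.* Put $P(Y)=\operatorname{Ric}(Y,Y)/(m-1)$, where $\operatorname{Ric}(Y,Z)$ is the trace of $X\mapsto R(X,Y)Z$. For $v\in T_xM$, let $\gamma(t)=\exp_x(tv)$. Let $y_0^v,y_1^v$ be the solutions of
$$
y''+P(\gamma')\,y=0 \tag{4}
$$
with $(y(0),y'(0))=(1,0)$ and $(0,1)$ respectively. For small $v$, define
$$
\kappa_x(\exp_xv)=\frac{y_1^v(1)}{y_0^v(1)}\,v .
$$
The scalar factor is smooth near the zero section of $TM$ and equals $1$ on it. This gives all the assertions except (3).

Since $P$ is quadratic, $y_0^{tv}(1)=y_0^v(t)$ and $t\,y_1^{tv}(1)=y_1^v(t)$. Dropping the superscript $v$, we get
$$
\kappa_x(\gamma(t))=\frac{y_1(t)}{y_0(t)}\,v. \tag{5}
$$

Now change the connection by (2). With $B=\nabla\alpha-\alpha\otimes\alpha$, substitution in the definition of curvature gives
$$
(\hat R-R)(X,Y)Z=\bigl(B(X,Y)-B(Y,X)\bigr)Z+B(X,Z)Y-B(Y,Z)X .
$$
Taking the trace in $X$ with $Z=Y$ yields $\hat P(Y)=P(Y)-B(Y,Y)$.

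Put $h(t)=\int_0^t\alpha(\gamma')$ and $s(t)=\int_0^te^{2h}$. Since $\hat\nabla_{\gamma'}\gamma'=2h'\gamma'$, the curve $\gamma$ parametrized by $s$ is the $\hat\nabla$-geodesic with initial velocity $v$. Along it,
$$
\hat P\Bigl(\frac{d\gamma}{ds}\Bigr)=e^{-4h}\bigl(P(\gamma')-h''+h'^2\bigr).
$$
For any function $y(t)$, we also have
$$
\frac{d}{ds}(e^hy)=e^{-h}(y'+h'y),\qquad
\frac{d^2}{ds^2}(e^hy)=e^{-3h}\bigl(y''+(h''-h'^2)y\bigr).
$$
So if $y$ solves (4), then $e^hy$ solves the corresponding equation for $\hat\nabla$. Comparing initial values gives
$$
\hat y_1\circ s=e^hy_1,\qquad \hat y_0\circ s=e^h\bigl(y_0-\alpha(v)y_1\bigr).
$$
Apply (5) to both connections, with $v$ small and $0\le t\le1$:
$$
\hat\kappa_x(\gamma(t))=\frac{y_1(t)\,v}{y_0(t)-\alpha(v)y_1(t)}
=\frac{\kappa_x(\gamma(t))}{1-\alpha_x(\kappa_x(\gamma(t)))} .
$$
This is (3). ∎

**Proposition 2.** If a flat quantization exists, then a natural projectively equivariant quantization exists.

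*Proof.* Let $S\in\mathcal S^k$ and $x\in M$. Compose $\kappa_x$ with any linear isomorphism $T_xM\to\mathbb R^m$ to obtain a chart $\kappa$ centred at $x$. Then
$$
D_x=\kappa^*\,Q^0(\kappa_*S)
$$
is the germ at $x$ of a differential operator with principal symbol $S$. Define
$$
\bigl(Q_\nabla(S)f\bigr)(x)=(D_xf)(x). \tag{6}
$$

By (3), changing the linear isomorphism, or changing $\nabla$ within its projective class, composes $\kappa$ with a projective transformation. By (F2), this leaves $D_x$ unchanged. So (6) is well defined and depends only on the projective class. It is linear in $S$, and it is natural because $\kappa_x$ is.

Finally, work in local coordinates on $M$, and use the coordinate frame to identify each $T_xM$ with $\mathbb R^m$. By (F1) and the smoothness in Lemma 1,
$$
D_x=\sum_{|\beta|\le k}A_\beta(x,z)\,\partial_z^\beta ,
$$
with $A_\beta$ smooth near the diagonal. For $|\beta|=k$, the $A_\beta(x,z)$ are the coefficients of $S(z)$. Hence $Q_\nabla(S)=\sum_\beta A_\beta(x,x)\,\partial^\beta$ is a differential operator with smooth coefficients and principal symbol $S$. ∎

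## 3. The flat quantization

An operator between direct sums is a matrix of operators between the summands, and (N) passes to each entry. We may therefore assume that $V_1$ and $V_2$ are irreducible.

Put $n=m+1$. Let $E_{ij}$ be the matrix units of $\mathfrak{gl}_n$, and let $\theta_1,\dots,\theta_n$ be the standard basis of $(\mathbb R^n)^*$. In the algebra $\bigwedge(\mathbb R^n)^*\otimes U(\mathfrak{gl}_n)$, set
$$
\omega_j(u)=u\,\theta_j+\sum_{a=1}^n\theta_aE_{aj}\qquad(u\in\mathbb R).
$$
The *Capelli determinant* $C(u)\in U(\mathfrak{gl}_n)$ is defined by
$$
\omega_1(u+n-1)\,\omega_2(u+n-2)\cdots\omega_n(u)=\theta_1\cdots\theta_n\,C(u). \tag{7}
$$

**Lemma 3 (Capelli).** The element $C(u)$ is invariant under $\operatorname{Ad}GL(n,\mathbb R)$, and hence central. If a vector $\xi$ in a $\mathfrak{gl}_n$-module satisfies $E_{ij}\xi=0$ for $i<j$ and $E_{jj}\xi=b_j\xi$, then
$$
C(u)\,\xi=\prod_{j=1}^n(u+b_j+n-j)\,\xi .
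$$

*Proof.* The commutation relations give
$$
\omega_i(u)\omega_j(u)+\omega_j(u)\omega_i(u)
=\sum_{a,b}\theta_a\theta_b\,[E_{ai},E_{bj}]
=-\theta_i\,\omega_j(u)-\theta_j\,\omega_i(u).
$$
Equivalently, $\omega_i(u+1)\omega_j(u)=-\omega_j(u+1)\omega_i(u)$. So the product $\omega_{j_1}(u+n-1)\cdots\omega_{j_n}(u)$ is alternating in its indices.

Under $g\in GL(n,\mathbb R)$, acting on both tensor factors, the $\omega_j(u)$ transform like the $\theta_j$. Thus the left side of (7) and $\theta_1\cdots\theta_n$ are both multiplied by $(\det g)^{-1}$, and $C(u)$ is invariant.

For the eigenvalue, apply (7) to $\xi$, starting from the right, and use
$$
\omega_j(t)\,\theta_{j+1}\cdots\theta_n\,\xi=(t+b_j)\,\theta_j\cdots\theta_n\,\xi .
$$
Here the terms with $a<j$ vanish because $E_{aj}\xi=0$, and those with $a>j$ vanish because $\theta_a^2=0$. ∎

Differentiating the push-forward action of projective transformations makes $\mathfrak{gl}_n$ act on $\mathcal D^k$ and on $\mathcal S^k$, over any open set $\Omega\subset\mathbb R^m$. It acts by differential operators on the coefficients, and $\sigma_k$ intertwines the two actions.

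**Lemma 4.** Let $W\subset W_k$ be an irreducible summand with highest weight $w$. On $C^\infty(\Omega,W)\subset\mathcal S^k$, the element $C(u)$ acts as the scalar
$$
p_w(u)=(u-|w|)\prod_{i=1}^m\bigl(u-|w|+a_i(w)\bigr).
$$

*Proof.* Write $\rho$ for the action of $\mathfrak{gl}_m$ on $W$. For $i,j\le m$, the action on $C^\infty(\Omega,W)$ is
$$
E_{in}\mapsto-\partial_i,\qquad
E_{ij}\mapsto\rho(E_{ij})-x^j\partial_i,\qquad
E_{nn}\mapsto\sum_i x^i\partial_i-|w| .
$$
The differential operator $C(u)$ commutes with all of these. The first family forces it to have constant coefficients, and $E_{nn}$ then forces it to have order zero. So it is a constant endomorphism of $W$ commuting with $\rho$.

A highest weight vector $\xi\in W$, viewed as a constant function, satisfies the hypothesis of Lemma 3 with $b=(w_1,\dots,w_m,-|w|)$. Hence $C(u)\xi=p_w(u)\xi$. Since $\xi$ generates $W$, the lemma follows. ∎

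The next lemma is the only place where (N) is used.

**Lemma 5.** Assume (N). If $w\in\Lambda_j$ and $w'\in\Lambda_k$ with $j<k$, then the polynomials $p_w$ and $p_{w'}$ are different.

*Proof.* The roots of $p_w$ are $|w|$ and the $m$ distinct numbers $|w|-a_i(w)$. So its only possible multiple root is $|w|$. Likewise, the only possible multiple root of $p_{w'}$ is $|w'|$. The identity matrix of $\mathfrak{gl}_m$ acts on $V_1^*\otimes V_2$ as a scalar, so $|w'|=|w|+k-j$.

Suppose $p_w=p_{w'}$. Then $|w'|$ is a root of $p_w$, so some $a_i(w)$ equals $j-k$. Thus all the $a_i(w)$ are integers, and at least one is negative. None is zero, since otherwise $|w|\neq|w'|$ would be a multiple root of $p_{w'}$. They decrease with $i$, so by (N) they are all negative.

Put $t=-a_1(w)>0$, and let $e_1$ be the first basis vector of $\mathbb R^m$. Multiplying a highest weight vector of weight $w$ in $W_j$ by $e_1^{\,t}\in\operatorname{Sym}^t\mathbb R^m$ gives a nonzero highest weight vector in $W_{j+t}$. So $w+t\varepsilon_1\in\Lambda_{j+t}$. But
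$$
a_1(w+t\varepsilon_1)=a_1(w)+2t=t>0,\qquad
a_2(w+t\varepsilon_1)=a_2(w)-a_1(w)<0 .
$$
This contradicts (N). ∎

**Proof of the Theorem.** The differences $p_w-p_{w'}$ in Lemma 5 form a countable family of nonzero polynomials. Fix a real number $u$ that is a root of none of them, and put $C=C(u)$. The finite sets
$$
\Sigma_k=\{p_w(u):w\in\Lambda_k\}
$$
are then pairwise disjoint. By Lagrange interpolation, choose a polynomial $F_k$ equal to $1$ on $\Sigma_k$ and to $0$ on $\Sigma_0\cup\dots\cup\Sigma_{k-1}$.

By Lemma 4, $F_k(C)$ is the identity on $\mathcal S^k$ and is zero on $\mathcal S^j$ for $j<k$. It therefore maps $\mathcal D^j$ into $\mathcal D^{j-1}$ for $j<k$, and so $F_k(C)^k$ annihilates $\mathcal D^{k-1}$. Consequently,
$$
Q^0(\sigma_kD)=F_k(C)^k\cdot D\qquad(D\in\mathcal D^k)
$$
is well defined, and it is a right inverse of $\sigma_k$.

To compute $Q^0(S)$, we may take $D=\sum_{|\beta|=k}S_\beta\,\partial^\beta$, where the $S_\beta$ are the coefficients of $S$. This gives (F1). For a projective transformation $g$, Lemma 3 gives
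$$
g_*\circ C\circ g_*^{-1}=\operatorname{Ad}(g)C=C,
$$
and $g_*$ commutes with $\sigma_k$. This gives (F2).

So $Q^0$ is a flat quantization, and Proposition 2 completes the proof. ∎

## 4. Two remarks

**Condition (N) is strictly weaker than non-resonance.** In the setting of §1.2, every $a_i(w)$ lies in $\mathbb Z-(m+1)\delta$. Hence the quantization exists for all bundles whenever $(m+1)\delta\notin\mathbb Z$.

For example, take $m=3$, $V_1$ trivial and $V_2=\mathbb R^3\otimes|\det|^{-\delta}$, with $\delta=11/8$. This shift is resonant in degree $2$, as one sees from $w=(2-\delta,1-\delta,-\delta)$ and $q=(1,1,0)$. Since $4\delta\notin\mathbb Z$, the Theorem still applies.

**For densities, (N) excludes exactly the classical critical values.** Here $\Lambda_k$ consists of the single weight $(k-\delta,-\delta,\dots,-\delta)$, for which
$$
a_1=2k+m-(m+1)\delta,\qquad a_2=k+m-1-(m+1)\delta .
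$$
The remaining differences $a_i-a_{i+1}$ equal $1$. So (N) fails precisely when
$$
\delta=\frac{m+2k-l}{m+1}\quad\text{for some integers } 1\le l\le k .
$$
These are the values at which the flat quantization fails to exist or fails to be unique (see [14, §3]).
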